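\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}

\title{Exact Targeted Energy Transfer between\\ Nonlinear Oscillators or Discrete Breathers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A specific amount of energy can pass from a discrete breather on one molecule to a discrete breather on another, weakly coupled, molecule. The known condition for this targeted energy transfer comes from an averaged dimer model, and the corresponding solutions were not expected to be exact in the original system. We prove that exact ones exist. Consider two tuned molecules, finite or infinite, with linearly stable and nonresonant breathers. If the dimer has a transfer orbit, then at every small coupling the full system has a solution in which the acceptor molecule starts exactly at rest and the donor molecule ends exactly at rest. No phonon is left behind, even when the phonon spectrum is continuous. If the dimer has no such orbit, complete transfer is impossible on the time scale of the inverse coupling. We also show that the exchange can go on forever without radiation. An infinite Klein--Gordon lattice with a tuned donor and acceptor and a narrow enough phonon band has, at every small coupling, exact time-periodic localized solutions that carry almost all the energy back and forth. All assumptions are verified analytically in explicit infinite models.
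\end{abstract}

\section{Introduction: a brief review of targeted energy transfer}

Two weakly coupled harmonic oscillators with the same frequency exchange all their energy. Anharmonic oscillators usually do not, because their frequencies separate as soon as the exchange begins. The same lack of resonance keeps energy localized in discrete breathers (DBs). These are time-periodic localized solutions of nonlinear lattices \cite{ST,FW}, whose existence was proved in \cite{MA}.

Aubry, Kopidakis, Morgante and Tsironis \cite{AKMT} found the exception. Two families of DBs may be tuned so that their frequencies vary together during the exchange. These authors kept only the actions and angles of the two DBs and averaged over the fast angle. In the resulting dimer they showed that transfer is complete, at a specific energy, when a detuning function lies between two coupling functions. This is targeted energy transfer (TET). The reduction to the dimer was not proved. In their conclusion the authors expressed the belief that the TET solutions are not exact solutions of the original model, since adiabaticity is never perfect.

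TET was then observed numerically between DBs \cite{KAT,AK} and studied for other classical and quantum oscillators \cite{MKA,MeA}. Related averaged descriptions are the limiting phase trajectories of \cite{MKM,GS} and the wandering breathers of \cite{KMS}. Effective Hamiltonians on approximately invariant manifolds were developed in \cite{AMS,Mac}. For two oscillators, the classical averaging theorem \cite{SVM} turns the dimer orbit into a transfer that is complete up to a small error. To our knowledge, none of these approaches gives exactly complete transfer between molecules with phonons.

Perpetual exchange in an infinite lattice meets a further obstacle. The harmonics of a quasiperiodic motion are dense, so they enter the phonon band and should radiate \cite{FW}. Exact pulsating solutions are known for discrete nonlinear Schr\"odinger (DNLS) lattices, where gauge symmetry removes one frequency \cite{JA,KW,JG}. Quasiperiodic solutions have also been constructed when there is no band to radiate into, for example over a hyperbolic background \cite{FLS}, and for beating modes in a discrete spectrum \cite{HP}.

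The aim of this paper is to remove the adiabatic approximation from the conclusions of \cite{AKMT}. Theorem~\ref{t1} shows that the dimer criterion decides whether exactly complete transfer occurs in the full system. Theorem~\ref{t2} gives exact perpetual exchange in an infinite lattice with a continuous phonon spectrum and no gauge symmetry. Theorem~\ref{t3} gives, for two oscillators, solutions that are both exactly complete and exactly periodic.

The dimer and its spherical phase space are those of \cite{AKMT,AMS}. Averaging, normal forms and shooting between time-reversal configurations are standard tools. Placing the band between the harmonics of a modulation is the mechanism of \cite{JA,KW}. The new step is to treat the transfer as a boundary value problem over the long transfer time, with the donor phonons integrated backward and the acceptor phonons forward.

\section{Generalized dimer model and its coupling to the phonons}
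\label{s2}

We consider a donor molecule $D$ and an acceptor molecule $A$. The state $z_M$ of molecule $M\in\{D,A\}$ belongs to a real Hilbert space, of finite or infinite dimension, with a constant (strong) symplectic form. The state of rest $z_M=0$ is an equilibrium of $H_M$ with zero energy. The Hamiltonian is
\begin{equation}
H=H_D(z_D)+H_A(z_A)+\ep W(z_D,z_A),\qquad \ep>0 ,
\label{H}
\end{equation}
with $H_D,H_A,W$ real analytic near the DBs considered. The function $W$ may contain terms that act on one molecule only, so any mistuning of order $\ep$ is included. For $\psi=\sqrt I e^{-i\theta}\in\mathbb{C}$ we write Hamilton's equations as $i\dot\psi=\partial h/\partial\bar\psi$.

The first two assumptions are the weak coupling form of those in \cite{AKMT}.

\medskip\noindent\textbf{(H1) Gapless DBs.} There is an analytic symplectic embedding $\Gamma_M$ of a disc $|\psi|^2<I_1$, with $\Gamma_M(0)=0$, whose image is invariant under $H_M$. Moreover $H_M(\Gamma_M(\psi))=h_M(|\psi|^2)$ and $\omega_M=h_M'>0$.

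\medskip\noindent\textbf{(H2) Tuning and selectivity.} For some $0<I_T<I_1$, the sum $h_D(I)+h_A(I_T-I)$ equals a constant $E_T$ on $[0,I_T]$. The common frequency $\omega(I)=\omega_D(I)=\omega_A(I_T-I)$ satisfies $\omega(0)\ne\omega(I_T)$.

\medskip
The other two concern the phonons. Let $Y_M(\psi)$ be the symplectic complement of the tangent plane to the DB family at $\Gamma_M(\psi)$. The linearized flow preserves these spaces. Let $\cF_D(I)$ and $\cF_A(I)$ be its Floquet operators on them over the period $2\pi/\omega(I)$, at donor action $I$ and acceptor action $I_T-I$. Let $\Sigma_D(I)$ and $\Sigma_A(I)$ be their spectra.

\medskip\noindent\textbf{(H3) Linear stability without linear resonance.} The linearized flow conserves a scalar product on $Y_M(\psi)$ that is equivalent to the norm and smooth in $\psi$. Moreover $1\notin\Sigma_M(I)$ for $0\le I\le I_T$.

\medskip\noindent\textbf{(H4) No persistent phonon resonance.} For almost every $I$:
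\begin{itemize}
\item[(i)] no product of two elements of $\Sigma_M(I)$ belongs to $\Sigma_M(I)$, for $M=D,A$;
\item[(ii)] either $\Sigma_D(I)\cap\Sigma_A(I)=\emptyset$, or the mixed derivative $\partial_D\partial_AW$ has bounded rank and $\cF_D(I)$, $\cF_A(I)$ have no common eigenvalue.
\end{itemize}

Thus isolated resonance crossings are allowed in (H4). The continuous spectra may overlap if the two molecules touch through finitely many atoms. For two single oscillators, (H3) and (H4) are empty.

We now recall the dimer. Put $J=|\psi_D|^2+|\psi_A|^2$. Modulo the common phase, the states with $J=I_T$ form a sphere. Its points $x$ have canonical coordinates $I=|\psi_D|^2$ and $\theta=\theta_D-\theta_A$. Its poles are $x_D$, where $\psi_A=0$, and $x_A$, where $\psi_D=0$. Let $\overline W(x)$ be the average of $W(\Gamma_D,\Gamma_A)$ over the common phase. By (H2),
\begin{equation}
h_D+h_A=E_T+(J-I_T)\,\omega(x)+O\big((J-I_T)^2\big).
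\label{h0}
\end{equation}
At total action $I_T+\ep j$, the dimer Hamiltonian of \cite{AKMT} is therefore $E_T+\ep K_j+O(\ep^2)$, where
\begin{equation}
K_j(x)=\overline W(x)+j\,\omega(x).
\end{equation}
Since $\omega(x_D)\neq\omega(x_A)$, there is exactly one $j_*$ for which both poles have the same energy $e_*=K_{j_*}(x_D)=K_{j_*}(x_A)$. The dimer criterion is the following.

\medskip\noindent\textbf{(P)} The orbit of $K_{j_*}$ issued from $x_D$ reaches $x_A$ in finite time. We denote the first such time by $\sigma_*$.

\medskip
To compare with \cite{AKMT}, write $K_{j_*}-e_*=V(I,\theta)-\Delta(I)$, where $V$ has zero mean in $\theta$. Their condition reads
\begin{equation}
\min_\theta V(I,\theta)<\Delta(I)<\max_\theta V(I,\theta),\qquad 0<I<I_T.
\label{det}
\end{equation}
Suppose that $V$ is sine-like, meaning that $\partial_\theta V$ vanishes only at one maximum and one minimum, and that $d\overline W\ne0$ at the poles. Then (\ref{det}) makes $K_{j_*}=e_*$ a regular closed curve through both poles, so (P) holds. We use only (P), and do not need sine-like coupling.

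Next we write the full equations, without discarding anything. The spaces $Y_M(\psi)$ form a bundle over a disc, so there are smooth isomorphisms $\Theta_M(\psi):Y_M(0)\to Y_M(\psi)$. Near the DBs we use the coordinates
\[
z_M=\Gamma_M(\psi_M)+\Theta_M(\psi_M)\eta_M .
\]
A molecule is at rest exactly when $\psi_M=0$ and $\eta_M=0$. These coordinates have three properties.
\begin{itemize}
\item At $\ep=0$ the set $\eta=0$ is invariant. Also $\dot\psi$ has no term linear in $\eta$, because the linearized flow preserves $Y_M(\psi)$.
\item $H_M=h_M+O(\|\eta_M\|^2)$, because the Hamiltonian vector field is tangent to the DB family.
\item At $\eta=0$ the coupling acts on $\psi$ as the Hamiltonian $\ep W(\Gamma_D,\Gamma_A)$.
\end{itemize}

We shall always work near one arc of a dimer orbit. Remove from the sphere a point off this arc, and write
\begin{equation}
(\psi_D,\psi_A)=\sqrt J\,e^{-i\vp}\,\frac{\mathsf U\,(1,x)}{\sqrt{1+|x|^2}},\qquad x\in\mathbb{C},
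\label{chart}
\end{equation}
where the constant unitary matrix $\mathsf U$ places the removed point at $x=\infty$. This chart is regular at the poles. Set $\eta=\ep\xi$ and fix the energy $H=E_T+\ep e$. By (\ref{h0}) and the implicit function theorem, $J$ is a smooth function of the other variables, with
\[
J=I_T+\ep\,\big(e-W^\circ(x,\vp)\big)/\omega(x)+O(\ep^2).
\]
Here $W^\circ$ is the value of $W$ at $J=I_T$, $\eta=0$. The equations on this energy level become
\begin{align}
\dot x&=\ep f(x,\vp,e)+\ep^2r_1, \label{ex}\\
\dot\vp&=\omega(x)+\ep f_0(x,\vp,e)+\ep^2r_2, \label{ephi}\\
\dot\xi&=\cL(x,\vp)\xi+g(x,\vp)\nonumber\\
&\quad+\ep\big\{C(x,\vp,e)\xi+B(x,\vp)[\xi,\xi]+g_1(x,\vp,e)\big\}+\ep^2r_3 . \label{exi}
\end{align}
All functions are smooth and $2\pi$-periodic in $\vp$. The remainders $r_i$ depend on all the variables. On each ball $\|\xi\|\le R$ they are bounded, together with their first derivatives, uniformly for small $\ep$.

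The operator $\cL$ is the phonon linearization, and $B$ is the symmetric bilinear part of the uncoupled phonon equations. Both act on each molecule separately. The off-diagonal blocks of $C$ do not depend on $e$ and contain $\partial_D\partial_AW$ as a factor.

Let $X_F$ denote the Hamiltonian vector field of a function $F$ on the sphere. By (\ref{h0}) and the formula for $J$, the average of $f$ over $\vp$ is
\begin{equation}
\bar f=X_{\overline W}+\bar\jmath\,X_\omega=-\omega X_{\bar\jmath},\qquad
\bar\jmath(x,e)=\frac{e-\overline W(x)}{\omega(x)} .
\label{fbar}
\end{equation}
Hence its flow $\bar x(\tau;x_0,e)$ conserves $\bar\jmath$. On the level $\bar\jmath=j$ it coincides with the flow of $K_j$ on $K_j=e$.

\section{Exact targeted energy transfer solutions in the full model}
\label{s3}

Fix a reference arc $x_*(\tau)=\bar x(\tau;x_*(0),e_0)$, $0\le\tau\le\sigma_1$, along which $I$ is not constant. We study times $0\le t\le\sigma_1/\ep$. We first solve for the DBs when the phonons are given, and then for the phonons when the DBs are given.

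\begin{lemma}\label{l1}
Fix $R$. Let $\xi(t)$ be any continuous function with $\|\xi\|\le R$, and let $(x(0),e)$ be close to $(x_*(0),e_0)$. For small $\ep$, the solution of (\ref{ex}), (\ref{ephi}) satisfies, with $\bar x=\bar x(\,\cdot\,;x(0),e)$,
\[
|x(t)-\bar x(\ep t)|+\Big|\ep\vp(t)-\ep\vp(0)-\int_0^{\ep t}\omega(\bar x)\,d\tau\Big|\le C_R\,\ep .
\]
\end{lemma}

\begin{proof}
Let $u$ be the zero-mean periodic solution of $\omega\partial_\vp u=f-\bar f$. Then $y=x-\ep u$ obeys $\dot y=\ep\bar f(y,e)+O(\ep^2)$. Gronwall's inequality gives the first bound, and integrating (\ref{ephi}) gives the second.
\end{proof}

Let $c_0=1+\sup(|f|+|f_0|)$, the supremum being taken on a neighbourhood of the reference arc and of $e_0$. We call a $C^1$ path $(x(t),\vp(t))$ \emph{admissible} if
\[
|\dot x|\le c_0\ep,\qquad |\dot\vp-\omega(x)|\le c_0\ep,\qquad |x(t)-x_*(\ep t)|\le\rho .
\]
The constant $c_0$ does not depend on $R$. For small $\ep$, the solutions in Lemma~\ref{l1} satisfy the first two bounds.

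\begin{lemma}\label{l2}
Assume (H1)--(H4) and fix $m\geq0$. There are $R,\rho,\ep_0>0$ with the following property. Take $\ep<\ep_0$, $|e-e_0|\le\rho$, an admissible path, and any two times $t_D,t_A\in[0,\sigma_1/\ep]$. Prescribe $\xi_D(t_D)$ and $\xi_A(t_A)$, of norm at most $m$. Then (\ref{exi}) has a solution with these values and with $\sup\|\xi\|\le R$. It depends continuously, in the supremum norm, on $e,t_D,t_A$ and on the path in the $C^1$ norm.
\end{lemma}

\begin{proof}
\emph{Forced response.} Since $1\notin\Sigma_M$, the equation $\omega\partial_\vp\xi^\circ=\cL\xi^\circ+g$ has a unique periodic solution $\xi^\circ(x,\vp)$, and it is smooth. Put $\xi=\xi^\circ+\zeta$. Along an admissible path,
\begin{equation}
\dot\zeta=\cL\zeta+\ep\big\{C^d\zeta+\cN(x,\vp;\zeta)+\tilde g(t)\big\}+\ep^2r_3,
\qquad \cN=C^o\zeta+B[\zeta,\zeta].
\label{zeta}
\end{equation}
Here $C^d$ is the block diagonal part of $C+2B[\xi^\circ,\cdot\,]$, and $C^o$ is the off-diagonal part of $C$. The function
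\[
\tilde g=C\xi^\circ+B[\xi^\circ,\xi^\circ]+g_1-\ep^{-1}\big(\partial_x\xi^\circ\,\dot x+\partial_\vp\xi^\circ\,(\dot\vp-\omega)\big)
\]
is bounded independently of $\ep$ and $R$.

\emph{Linear propagation.} Let $Q(x,\vp)$ be the quadratic form of the scalar product in (H3). It is conserved when $x$ is frozen and $\dot\vp=\omega(x)$. Along an admissible path, solutions of $\dot v=(\cL+\ep C^d)v$ therefore satisfy $|\frac{d}{dt}Q[v]|\le\mathrm{const}\cdot\ep\,Q[v]$. So the propagator $U(t,s)$ of this equation is bounded on $[0,\sigma_1/\ep]$, in both time directions, by a constant independent of $\ep$ and $R$. It is block diagonal.

\emph{Averages of $\cN$.} The term $\ep\cN$ could have an effect of order one in time $1/\ep$. We show that it averages out. Freeze $x$, and let $\mathcal U(s)$ be the propagator of $\cL$ from phase $\vp$ to phase $\vp+\omega s$. It is uniformly bounded by (H3). Define
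\[
\cN_s(\zeta)=\mathcal U(s)^{-1}\cN\big(x,\vp+\omega s;\mathcal U(s)\zeta\big),\qquad
\cN^\ell=\frac1\ell\int_0^\ell\cN_s\,ds .
\]
Let $n_\ell(x)$ be the sum of the norms of the linear and bilinear parts of $\cN^\ell$, maximized over $\vp$. These functions are continuous and uniformly bounded. We claim that $n_\ell(x)\to0$ as $\ell\to\infty$ wherever the conditions in (H4) hold.

With $p=2\pi/\omega$ and $\cF=\mathcal U(p)$, we have $\cN_{s+p}=\cT\cN_s$, where $(\cT P)(\zeta)=\cF^{-1}P(\cF\zeta)$. Hence
\[
\cN^{np}=\frac1n\sum_{k=0}^{n-1}\cT^k\cN^p .
\]
On bilinear maps of molecule $M$, the operator $\cT$ is a product of three commuting operators, so its spectrum lies in $\Sigma_M^{-1}\Sigma_M\Sigma_M$. On linear maps from one molecule to the other, its spectrum lies in $\Sigma_D^{-1}\Sigma_A$ or in $\Sigma_A^{-1}\Sigma_D$. If $1$ is not in the spectrum, then $\sum_{k<n}\cT^k=(1-\cT^n)(1-\cT)^{-1}$ is bounded and the mean tends to zero. This settles (i) and the first case of (ii).

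In the second case of (ii), the linear part of $\cN^p$ is an integral of a continuous family of operators of bounded rank. It is therefore Hilbert--Schmidt. For the scalar products of (H3), $\cT$ is unitary on Hilbert--Schmidt operators. By von Neumann's mean ergodic theorem, the means of each block converge in that norm to an operator $P$ fixed by $\cT$, say $\cF_DP=P\cF_A$. If $P\ne0$, then $\cF_A$ preserves a finite-dimensional eigenspace of $P^*P$ with nonzero eigenvalue. It has an eigenvector there, and $P$ maps it to an eigenvector of $\cF_D$ with the same eigenvalue. This is excluded, so $P=0$.

Finally, changing $\vp$ or rounding $\ell$ to a multiple of $p$ changes $\cN^\ell$ only by a bounded conjugation and an error $O(1/\ell)$. The claim follows.

The function $I(x_*(\tau))$ is analytic and not constant, so the conditions in (H4) hold for almost every $\tau$. By dominated convergence, $\int_0^{\sigma_1}n_\ell(x_*(\tau))\,d\tau\to0$. Given $\delta>0$, we can thus choose first $\ell$ and then $\rho$ so that every admissible path satisfies
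\begin{equation}
\ep\int_0^{\sigma_1/\ep}n_\ell(x(t))\,dt\le\delta .
\label{small}
\end{equation}

\emph{Contraction.} Let $\mathcal DP=\omega\partial_\vp P+(\partial_\zeta P)\cL\zeta-\cL P$ be the Lie derivative along the frozen flow, so that $\partial_s\cN_s=\mathcal D\cN_s$. Integration by parts shows that
\[
Z=-\int_0^\ell(1-s/\ell)\,\cN_s\,ds\qquad\text{satisfies}\qquad \mathcal DZ=\cN-\cN^\ell .
\]
For small $\ep$, the substitution $v=\zeta-\ep Z(x,\vp;\zeta)$ is invertible on any fixed ball. It turns (\ref{zeta}) into
\[
\dot v=(\cL+\ep C^d)v+\ep\tilde g+\ep\cN^\ell(v)+O(\ep^2).
\]
The boundary value problem is then equivalent to
\begin{align*}
v_M(t)={}&U_M(t,t_M)\big[\xi_M(t_M)-\xi^\circ_M(t_M)+O(\ep)\big]\\
&+\ep\int_{t_M}^tU_M(t,s)\big[\tilde g_M+\cN^\ell_M(v)+O(\ep)\big]\,ds ,\qquad M=D,A.
\end{align*}
The $O(\ep)$ terms also have Lipschitz constants $O(\ep)$ in $v$, with constants depending on $\ell$ and on the ball.

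The terms containing the data, $\xi^\circ$ and $\tilde g$ are bounded by some $R_0$ independent of $\ell$ and $R$. Consider the ball $\sup\|v\|\le R_0+1$. By (\ref{small}), the other terms have size and Lipschitz constant at most $c\delta+c_\ell\ep$ there, with $c$ independent of $\ell$. Choose $\delta=1/(4c)$, then $\ell$ and $\rho$, and finally $\ep_0$. The right-hand side is a contraction of the ball, and it depends continuously on the stated parameters. Its fixed point gives the solution, with $R=R_0+2+\sup\|\xi^\circ\|$.
\end{proof}

We can now join the two halves of the problem.

\begin{theorem}\label{t1}
Assume (H1)--(H4).

(a) If (P) holds, then for every small $\ep$ and every phase $\theta_0$ the full system (\ref{H}) has a solution with
\[
z_A(0)=0\qquad\text{and}\qquad z_D(T)=0 .
\]
Its energy is $E_T+\ep e_*+O(\ep^2)$, and $T=\sigma_*/\ep+O(1)$. The initial state $z_D(0)$ is within $O(\ep)$ of the DB $\Gamma_D(\sqrt{I_T}\,e^{-i\theta_0})$. Throughout the transfer, $\eta=O(\ep)$ and $x(t)$ is within $O(\ep)$ of the dimer orbit.

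(b) Suppose that (P) fails and $d\overline W(x_D)\ne0$. For all $m,\sigma_1>0$ there is $\delta>0$ such that the following holds for small $\ep$. Every solution that starts within $m\ep$ of the donor DB of action $I_T$, with the acceptor within $m\ep$ of rest, satisfies $\|z_D(t)\|\ge\delta$ for $0\le t\le\sigma_1/\ep$.
\end{theorem}

\begin{proof}
(a) Take the orbit in (P) as reference, with $e_0=e_*$ and $\sigma_1=\sigma_*+1$. For $\lambda=(e,\sigma)$ put $F(\lambda)=\bar x(\sigma;x_D,e)-x_A\in\mathbb{R}^2$. This vanishes at $\lambda_0=(e_*,\sigma_*)$. Differentiating the identity $\bar\jmath(\bar x(\sigma;x_D,e),e)=\bar\jmath(x_D,e)$ at $\lambda_0$ gives
\[
d_x\bar\jmath\cdot\partial_eF=\frac1{\omega(x_D)}-\frac1{\omega(x_A)}\ne0,\qquad d_x\bar\jmath\cdot\partial_\sigma F=0 .
\]
Also $\partial_\sigma F\neq0$, since an equilibrium cannot be reached in finite time. Hence $\Lambda=DF(\lambda_0)$ is invertible. This is where selectivity is used.

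Fix $\vp(0)$ so that $\psi_D(0)$ has the required phase. Describe an admissible path by $x(t)$ and $w(t)=\vp(t)-\vp(0)-\int_0^t\omega(x)\,ds$. In these variables the admissible paths form a closed bounded convex subset of $C^1$. Take its product with the ball $|\lambda-\lambda_0|\le c_1\ep$. We map this product into itself in three steps.
\begin{enumerate}
\item Solve (\ref{exi}) along the path by Lemma~\ref{l2}, with $\xi_A(0)=0$ and $\xi_D(\sigma/\ep)=0$.
\item With this $\xi(t)$, solve (\ref{ex}), (\ref{ephi}) from $x_D$ and $\vp(0)$. This gives a new path $(x',\vp')$.
\item Set $\lambda'=\lambda-\Lambda^{-1}\big(x'(\sigma/\ep)-x_A\big)$.
\end{enumerate}
By Lemma~\ref{l1}, the new path is admissible for small $\ep$, and
\[
|\lambda'-\lambda_0|\le\|\Lambda^{-1}\|C_R\,\ep+O(c_1^2\ep^2).
\]
So the ball is preserved if $c_1=\|\Lambda^{-1}\|C_R+1$ and $\ep$ is small.

The map is continuous. Since $\dot\xi$ is bounded, the new paths have bounded second derivatives, so the image is relatively compact in $C^1\times\mathbb{R}^2$. Schauder's theorem gives a fixed point. It solves (\ref{ex})--(\ref{exi}), with $x(0)=x_D$, $\xi_A(0)=0$, $x(T)=x_A$ and $\xi_D(T)=0$, where $T=\sigma/\ep$. These conditions say that $z_A(0)=0$ and $z_D(T)=0$. The estimates follow from $|\lambda-\lambda_0|\le c_1\ep$ and the two lemmas.

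(b) Otherwise there are $\ep_n\to0$ and such solutions with $z_D(t_n)\to0$, where $\ep_nt_n\le\sigma_1$. Their values of $e$ and $\xi(0)$ are bounded, and $x(0)\to x_D$. Pass to a subsequence with $e\to e_0$ and $\ep_nt_n\to\sigma$. Take $\bar x(\,\cdot\,;x_D,e_0)$ as reference. It leaves the pole, because $d\omega(x_D)=0$ and $d\overline W(x_D)\neq0$.

Apply steps 1 and 2 with the given initial data and $t_D=t_A=0$. The fixed point solves the initial value problem, so it is the given solution. Lemma~\ref{l1} then yields $\bar x(\sigma;x_D,e_0)=x_A$. Conservation of $\bar\jmath$ forces $\bar\jmath=j_*$ and $e_0=e_*$. Hence (P) holds, a contradiction.
\end{proof}

In (a), the initial donor DB carries a phonon cloud of amplitude $O(\ep)$. This cloud cancels exactly the radiation that the transfer would otherwise leave in the donor molecule.

\section{Perpetual targeted transfer in an infinite lattice}
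\label{s4}

We now ask whether the energy can travel back and forth forever. Consider a Klein--Gordon lattice on $\mathbb{Z}^d$ with two special sites $D$ and $A$. The other sites form the host, with displacements $q_h$. The Hamiltonian is
\begin{align}
H={}&\sum_n\Big(\frac{p_n^2}2+V_n(q_n)\Big)+\ep W_0(q_D,q_A)\nonumber\\
&+\ep\Big\{\langle q_h,\,c_Dq_D+c_Aq_A\rangle+\frac12\langle q_h,\mathsf Gq_h\rangle\Big\}.
\label{KG}
\end{align}
All host sites have the same even analytic potential $V$, with $V(0)=0$ and $V''(0)=\nu^2>0$. The vectors $c_D,c_A$ have finite support. The operator $\mathsf G$ is bounded, symmetric and of finite range, with spectrum in an interval of length $\beta$. Uniform nearest-neighbour coupling is included, with $\beta=4d$.

We assume that the two oscillators $V_D,V_A$, coupled by $W_0$, satisfy (H1), (H2) and (P). The reduction of Section~\ref{s2} applies, with $\eta=(q_h,p_h)$.

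Measure each angle from a turning point, so that time reversal $p\to-p$ acts as $\psi\to\bar\psi$. On the sphere it is the reflection $\theta\to-\theta$. It fixes a great circle $\mathcal C$ through the poles and reverses the dimer flow. A nonstationary orbit can therefore meet $\mathcal C$ only transversally. If it meets $\mathcal C$ twice, it is closed and meets $\mathcal C$ at no other point. This applies to the orbit in (P).

For $(j,e)$ near $(j_*,e_*)$, the nearby closed orbit $K_j=e$ crosses $\mathcal C$ at a point $x_-(j,e)$ near $x_D$ and at a point $x_+(j,e)$ near $x_A$. Let $\sigma(j,e)$ be the travel time between them, and let $\Phi(j,e)=\int_0^\sigma\omega\,d\tau$ along this half orbit. Let $\mathcal A(j,e)$ be the area bounded by the orbit on the side where $K_j<e$. Then $\partial_e\mathcal A=2\sigma$ and $\partial_j\mathcal A=-2\Phi$. We need a mild nondegeneracy condition.

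\medskip\noindent\textbf{(N)} The Hessian determinant of $\mathcal A$ does not vanish identically near $(j_*,e_*)$.

\begin{theorem}\label{t2}
In addition, assume (N) and
\begin{equation}
\nu/\omega(I)\notin\mathbb{Z}\quad(0\le I\le I_T),\qquad\qquad \beta\sigma_*<2\pi\nu .
\label{band}
\end{equation}
For every $\delta>0$ there are $\ep_0,\gamma>0$ such that, for every $0<\ep<\ep_0$, the lattice (\ref{KG}) has an exact solution of period $2T$ with the following properties.
\begin{itemize}
\item The total energy is $E_T+O(\ep)$, and $|\ep T-\sigma_*|<\delta$.
\item The donor site has energy at least $E_T-\delta$ at times $0,2T,4T,\dots$, and so does the acceptor site at times $T,3T,\dots$.
\item On the host, $|q_n(t)|+|p_n(t)|\le\mathrm{const}\cdot\ep\,e^{-\gamma|n|}$ for all $t$.
\end{itemize}
\end{theorem}

\begin{proof}
It suffices to find a solution on $[0,T]$ whose momenta all vanish at $t=0$ and at $t=T$. Time reversal then extends it to a solution of period $2T$.

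In (\ref{chart}), remove a point of $\mathcal C$ other than the poles and take $\mathsf U$ real. Then $p_D=p_A=0$ whenever $x$ is real and $\vp\in\pi\mathbb{Z}$.

By (N), choose $\lambda_0=(j_0,e_0)$ where the Jacobian of $(\sigma,\Phi)$ is nonzero. Let $\sigma_0,\Phi_0$ be the values there. Take $\lambda_0$ so close to $(j_*,e_*)$ that $\beta\sigma_0<2\pi\nu$, that $|\sigma_0-\sigma_*|<\delta/2$, and that the oscillator energies at $x_\mp$ are within $\delta/2$ of those at the poles. The orbit from $x_-(\lambda_0)$ is the reference arc.

\emph{Choice of $T$.} Let $\Omega=(\nu^2+\ep\mathsf G)^{1/2}$. For $T=\sigma_0/\ep+O(1)$, the spectrum of $T\Omega$ lies in an interval of length $\beta\sigma_0/(2\nu)+O(\ep)$. This length stays below a constant smaller than $\pi$. Fix such a $T$ for which the midpoint of the interval is an odd multiple of $\pi/2$. Then $(\sin T\Omega)^{-1}$ is bounded uniformly in $\ep$. Fix also an integer $k$ with $\ep\pi k=\Phi_0+O(\ep)$.

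\emph{The host.} We replace Lemma~\ref{l2} by its analogue for the conditions $p_h(0)=p_h(T)=0$. Since $V$ is even, $B=0$. The forced response $\xi^\circ$ exists by the first condition in (\ref{band}), and it has finite support. Writing $\zeta=\xi-\xi^\circ=(u,v)$, equation (\ref{zeta}) becomes
\[
\dot u=v+S_1,\qquad\dot v=-\Omega^2u+S_2,\qquad S=\ep\tilde g+\ep^2r_3,
\]
with prescribed bounded values of $v(0)$ and $v(T)$. For a given source $S$, Duhamel's formula gives
\[
v(T)=-\Omega\sin(T\Omega)\,u(0)+\cos(T\Omega)\,v(0)+O\Big(\int_0^T\|S\|\,dt\Big).
\]
This determines $u(0)$, and therefore
\begin{equation}
\sup\|\zeta\|\le c\Big(\|v(0)\|+\|v(T)\|+\int_0^T\|S\|\,dt\Big),
\label{green}
\end{equation}
with $c$ independent of $\ep$.

Conjugating $\mathsf G$ by the weight $e^{\gamma|n|}$ changes it by $O(\gamma)$ in norm. This adds $O(\gamma)\sup\|\zeta\|$ to the right-hand side. So (\ref{green}) also holds in the weighted $\ell^2$ norm, for a small $\gamma$ independent of $\ep$.

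The function $\tilde g$ has fixed finite support. The remainder $r_3$ consists of terms of fixed finite support and of the on-site anharmonic force, which starts at cubic order. It is bounded and Lipschitz on balls of the weighted space. The contribution of $\ep\tilde g$ to (\ref{green}) is $O(1)$, independently of the ball, while that of $\ep^2r_3$ is $O(\ep)$. A contraction thus gives a solution with weighted norm at most some $R$, depending continuously on the admissible path and on $e$.

\emph{The two oscillators.} For $\lambda=(j,e)$, start from $x(0)=x_-(\lambda)$ and $\vp(0)=0$. We need
\[
\big(\operatorname{Im}x(T),\ \ep\vp(T)-\ep\pi k\big)=0 .
\]
By Lemma~\ref{l1}, the left-hand side is $F(\lambda)+O(\ep)$, where
\[
F(\lambda)=\Big(\operatorname{Im}\bar x(\sigma_0),\ \int_0^{\sigma_0}\omega(\bar x)\,d\tau-\Phi_0\Big),\qquad \bar x=\bar x(\,\cdot\,;x_-(\lambda),e).
\]
We have $F(\lambda_0)=0$. At $\lambda_0$,
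\[
dF=\big(-s_0\,d\sigma,\ d\Phi-\omega(x_+)\,d\sigma\big),
\]
where $s_0\neq0$ is the velocity with which the orbit crosses $\mathcal C$ at $x_+$. So $DF(\lambda_0)$ is invertible. The three-step Schauder argument of Theorem~\ref{t1} applies with these boundary conditions and this $F$. It gives the required solution, with $\lambda=\lambda_0+O(\ep)$. The stated properties follow from Lemma~\ref{l1} and the weighted bound.
\end{proof}

The second condition in (\ref{band}) has a simple meaning. The solution has harmonics spaced by $\pi/T\approx\pi\ep/\sigma_*$, and the phonon band has width about $\beta\ep/(2\nu)$. The whole band fits between two consecutive harmonics. The fast oscillation is locked to the slow exchange, so the motion is periodic and the radiation argument against quasiperiodic DBs does not apply.

Without the host, both kinds of exactness can hold together.

\begin{theorem}\label{t3}
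Consider the two oscillators of (\ref{KG}) alone, under (H1), (H2) and (P), and let $\Phi_*=\Phi(j_*,e_*)$. There are couplings $\ep_k=\Phi_*/(\pi k)+O(k^{-2})$, one for each large integer $k$, at which the system has a periodic solution with the following property. The acceptor and the donor are alternately exactly at rest, every half period.
\end{theorem}

\begin{proof}
Put $\ep=\mu/(\pi k)$ and start from $x(0)=x_D$, $\vp(0)=0$. By Lemma~\ref{l1}, the continuous map
\[
(e,\sigma,\mu)\mapsto\big(x(\sigma/\ep)-x_A,\ \ep\vp(\sigma/\ep)-\mu\big)
\]
is within $O(1/k)$ of $\big(\bar x(\sigma;x_D,e)-x_A,\ \int_0^\sigma\omega\,d\tau-\mu\big)$. The latter vanishes at $(e_*,\sigma_*,\Phi_*)$. Its Jacobian is block triangular, with invertible diagonal blocks $\Lambda$ and $-1$. The correction used in step 3 above, together with Brouwer's theorem, gives a zero at distance $O(1/k)$. At this zero $x(T)=x_A$ and $\vp(T)=\pi k$. All momenta vanish at $0$ and $T$, so the solution has period $2T$.
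\end{proof}

\section{Explicit solutions in two families of models}
\label{s5}

We first take a hard and a soft P\"oschl--Teller well with bilinear coupling:
\begin{equation}
V_D=\frac{b^2}2\tan^2q,\qquad V_A=\frac{a^2}2\tanh^2q,\qquad W_0=-q_Dq_A,\qquad 0<b<a .
\label{PT}
\end{equation}
At energy $E$, the variables $\sin q_D$ and $\sinh q_A$ oscillate harmonically, with squared frequencies $b^2+2E$ and $a^2-2E$ respectively. Using $dE/dI=\omega$, we get $\omega_D(I)=b+I$ and $\omega_A(I)=a-I$. The motions are
\begin{equation}
\sin q_D=\frac{\sqrt{2b+|\psi_D|^2}}{b+|\psi_D|^2}\operatorname{Re}\psi_D,\qquad
\sinh q_A=\frac{\sqrt{2a-|\psi_A|^2}}{a-|\psi_A|^2}\operatorname{Re}\psi_A .
\label{motion}
\end{equation}
So (H1) and (H2) hold, with $I_T=a-b$, $E_T=(a^2-b^2)/2$ and $\omega=b+I\in[b,a]$.

At $J=I_T$, the amplitudes of $\sin q_D$ and $\sinh q_A$ are $\alpha_D=\sqrt{\omega^2-b^2}/\omega$ and $\alpha_A=\sqrt{a^2-\omega^2}/\omega$. By parity, $\overline W$ vanishes at the poles and on the meridians $\theta=\pm\pi/2$. Thus $j_*=e_*=0$. Using $\operatorname{arsinh}y\ge y/\sqrt{1+y^2}$ for $y\geq0$, we find
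\begin{align*}
\partial_\theta\overline W\big(I,\tfrac\pi2\big)
&=\frac1{2\pi}\int_0^{2\pi}\frac{\alpha_D\cos\vp\;\operatorname{arsinh}(\alpha_A\cos\vp)}{\sqrt{1-\alpha_D^2\sin^2\vp}}\,d\vp\\
&\ge\frac{\alpha_D\alpha_A}{2\sqrt{1+\alpha_A^2}}=\frac{\sqrt{(\omega^2-b^2)(a^2-\omega^2)}}{2a\omega}.
\end{align*}
Since $dI/d\tau=-\partial_\theta\overline W$, the orbit descends the meridian $\theta=\pi/2$ in a time
\[
\sigma_*\le\int_b^a\frac{2a\omega\,d\omega}{\sqrt{(\omega^2-b^2)(a^2-\omega^2)}}=\pi a .
\]
Hence (P) holds for all $a>b$, however strong the anharmonicity.

To check (N), put $y=I/I_T$ and $\tilde e=(e-jb)/I_T$. The orbit $K_j=e$ becomes $\overline W/I_T+jy=\tilde e$. By (\ref{motion}), $\overline W/I_T$ is analytic on the sphere and in $a\ge b$. At $a=b$ it equals $-b^{-1}\sqrt{y(1-y)}\cos\theta$. In this limit the orbits are plane sections of the sphere, and
\[
\frac{\mathcal A}{I_T}=\pi\Big(1+\frac{2\tilde e-j}{\sqrt{j^2+b^{-2}}}\Big).
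\]
The Hessian determinant with respect to $(j,\tilde e)$ is $-4\pi^2j^2(j^2+b^{-2})^{-3}$. For every $a\ge b$ the meridian circle is a regular orbit. So the coefficient of $j^2$ in the Taylor series of this determinant at the origin is analytic in $a\geq b$. It is nonzero at $a=b$. Therefore (N) holds except for at most finitely many $a$ in any bounded interval.

Now place these two wells on neighbouring sites of $\mathbb{Z}^d$, and give every bond the same energy $-\ep q_nq_m$. Then $\beta\leq4d$, and both conditions in (\ref{band}) follow from
\begin{equation}
2d\,a<\nu<(2d+1)\,b .
\end{equation}
Theorem~\ref{t2} thus applies in every dimension, for $1<a/b<1+1/(2d)$ with at most finitely many exceptions. The host may be harmonic or have any even analytic anharmonicity.

Theorem~\ref{t1} applies to the chain cut between $D$ and $A$, if the two half-chains have host frequencies $\nu_D\ne\nu_A$ with $\nu_M/\omega\notin\mathbb{Z}$ on $[b,a]$. Indeed $\Sigma_M=\{e^{\pm2\pi i\nu_M/\omega}\}$, and the harmonic energy of the host gives (H3). The conditions in (H4) fail for at most finitely many $I$.

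Our second family has phonon bands whose width stays fixed as $\ep\to0$. Each molecule is an infinite chain with one nonlinear site:
\[
H_M=\sum_{n\in\mathbb{Z}}\big(\nu_M|u_n|^2-2\kappa\operatorname{Re}(u_n\bar u_{n+1})\big)+G_M(|u_0|^2).
\]
We prescribe $\omega_D=b+I$ and $\omega_A=a-I$ again, take $\nu_M>a$, and construct $G_M$. For $\omega=\omega_M(I)$ and small $\kappa>0$, define $r\in(0,1)$ and $s>0$ by
\[
\kappa(r+1/r)=\nu_M-\omega,\qquad s^2=\frac{1-r^2}{1+r^2}.
\]
For small $\kappa$ the map $I\mapsto Is^2$ has positive derivative. So the conditions $G_M(0)=0$ and
\[
G_M'(Is^2)=\omega-\nu_M+2\kappa r
\]
define an analytic function $G_M$. Substitution shows that $u_n=\psi\,s\,r^{|n|}$, with $I=|\psi|^2$, is a DB of frequency $\omega_M(I)$. This embedding is symplectic, because $s\,r^{|n|}$ is a real unit vector. Thus (H1) and (H2) hold exactly.

The linearized flow conserves the Hessian of $H_M-\omega\sum|u_n|^2$ at the DB, with $\omega$ held fixed. On $Y_M(\psi)$ this form tends to $2(\nu_M-\omega)\sum_{n\ne0}|y_n|^2$ as $\kappa\to0$, so it is positive definite for small $\kappa$. In the same limit the Floquet operator tends in norm to multiplication by $e^{-2\pi i\nu_M/\omega}$.

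By upper semicontinuity of the spectrum, (H3) and (H4) hold for all small $\kappa$ provided that $3\nu_D/\omega$, $3\nu_A/\omega$ and $(\nu_D\pm\nu_A)/\omega$ avoid the integers on $[b,a]$. One such choice is $b=1$, $a=1.05$, $\nu_D=1.5$, $\nu_A=1.15$.

Finally take $W=-2\operatorname{Re}u_0^D\operatorname{Re}u_0^A$, which does not conserve the total norm. Then $\overline W=-s_Ds_A\sqrt{I(I_T-I)}\cos\theta$, and (P) holds along $\theta=\pi/2$. For each small fixed $\kappa$ and all small $\ep$, one infinite chain hands all its energy to the other and is left exactly at rest.

\section{Concluding remarks and new perspectives}

Imperfect adiabaticity does not prevent exact targeted transfer. Selectivity itself provides the correction. The two poles have different frequencies, so a small change of energy moves the dimer orbit sideways and compensates the nonadiabatic errors. A small change in the initial phonons of the donor removes what remains. For a given pair of molecules, the dimer calculation proposed in \cite{AKMT}, completed by the Floquet conditions (H3) and (H4), therefore predicts exact solutions.

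The results have limits. They concern small coupling, and we have not estimated $\ep_0$. The tuning must hold up to order $\ep$, and higher resonances between the two DBs are not treated. The converse in Theorem~\ref{t1} covers times of order $1/\ep$ and initial states within $O(\ep)$ of the tuned DB. The periodic solutions of Theorem~\ref{t2} exchange a fraction of the energy arbitrarily close to one, but we do not claim that it equals one, or that they are stable.

When the band is wider than the spacing of the harmonics, some harmonic lies inside it, and we expect repeated exchange to radiate. Finding the rate of this loss would make the irreversibility discussed in \cite{AKMT} quantitative. Another open question is whether exact transfers can be chained into the cascades and funnels suggested there.

\end{document}
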